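\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{b}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\tr}{tr}
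\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ad}{Ad}

\title[Twisted representations of Heisenberg nets of arbitrary rank]{The crossed balanced tensor category of twisted representations of the Heisenberg conformal nets of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Heis_V$ be the Heisenberg conformal net of a Euclidean space $V$. We compute the crossed balanced tensor category of its representations twisted by the whole group $O(V)$. The associators and the crossed braiding are metaplectic operators in finitely many variables, and their phases are Haar averages of explicit real cochains. By equivariantizing, we obtain the balanced tensor category of representations of $\Heis_V^G$ for every finite subgroup $G\subset O(V)$. For $V=\R$, this recovers the continuous Tambara-Yamagami category found by Mar\'in-Salvador and proves his conjecture on its crossed balance.
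\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Twisted representations of the free boson}
When a discrete group $G$ acts faithfully on a conformal net $\A$, the twisted representations of $\A$ form a $G$-crossed braided tensor category $\Rep^G(\A)$ \cite{Mug}, which has a canonical crossed balance \cite{MStw}. For finite $G$, its equivariantization is the category of representations of the fixed-points net $\A^G$ \cite{Mug,MSfix}. In the rational case one can study $\Rep^G(\A)$ with the extension theory of \cite{ENO}; see \cite{GLM,GR} for this approach to lattice orbifolds. That theory does not apply to the free boson, whose fusion rules involve direct integrals.

Let $V$ be a Euclidean space of dimension $n$. The Heisenberg net $\Heis_V\cong\Heis^{\otimes n}$ describes $n$ free bosons, and its automorphism group is $O(V)$, by \cite[Thm.~6.9]{CKLW}. For $n=1$, building on \cite{BMT,Fre}, Mar\'in-Salvador proved that $\Rep^{\Z/2}(\Heis)$ is the continuous Tambara-Yamagami category $\mathcal{TY}(\R,\chi_-,+1)$ of \cite{MSTY} with its unique crossed braiding \cite[Thm.~5.6]{MS}. He determined the crossed balance up to a sign and conjectured the value of that sign \cite[Conj.~5.8]{MS}. His proof relies on the classification of Tambara-Yamagami categories, and so does not reach the other subgroups of $O(n)$.

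The higher rank question also appears in \cite[Problem~3]{GLM}. There, Galindo, Lentner and M\"oller ask for the crossed extensions of the category of $\R^n$-graded vector spaces by groups of rotations, and explain why these should govern lattice orbifolds. They predict the homogeneous components, and point to infinite-dimensional spaces of intertwiners as an obstacle. We compute, in the $\mathrm W^*$-setting, the extension that is realized by the free boson.

\subsection*{A finite-dimensional model}
For $g\in O(V)$, let $V^g$ be the space of fixed vectors, $P_g$ the projection onto it, and $V_g:=(V^g)^\perp$. Let $G\subset O(V)$ be a closed subgroup. In Section \ref{sec:model} we define a graded category
\[
\Wc(V,G)=\bigoplus_{g\in G}\Rep(V^g),
\]
where $\Rep(V^g)$ denotes the unitary representations of the vector group $V^g$. Its simple objects $\tau_{g,p}$ are indexed by $g\in G$ and $p\in V^g$. The tensor product of objects of degrees $g$ and $h$ is $X\odot Y=X\otimes Y\otimes\Gamma(\bb_{g,h})$, where $\Gamma(\bb_{g,h})$ is the Fock space of the symplectic vector space
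\[
\bb_{g,h}=\{(v,w)\in V_g\oplus V_h \mid (g-1)v+(h-1)w\in V^{gh}\}.
\]
The associator and the crossed braiding are $e^{i\phi(g,h,k)}\ba$ and $e^{i\psi(g,h)}\br$. Here $\ba$ and $\br$ are the metaplectic operators of explicit symplectic maps, normalized by a positivity condition. The operators $\ba$ satisfy the pentagon equation only up to a phase. This phase has a canonical real logarithm $\mathsf p(g,h,k,l)$, and
\[
\phi(g,h,k)=\int_G\mathsf p(g,h,k,l)\,\mathrm dl .
\]
The function $\psi$ is obtained from a hexagon in the same way. If $g$ has eigenvalues $e^{2\pi i\lambda_1},\dots,e^{2\pi i\lambda_n}$ with $0\le\lambda_j<1$, the crossed balance on $\tau_{g,p}$ is
\begin{equation}\label{eq:balance}
e^{-2\pi i\mathsf w_g}\,e^{-i|p|^2/2},\qquad \mathsf w_g:=\tfrac14\sum_{j=1}^n\lambda_j(1-\lambda_j).
\end{equation}

\subsection*{Main results}
As in \cite{MS}, the grading group of a crossed category is regarded as discrete.

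\begin{maintheorem}\label{thm:A}
For every Euclidean space $V$ and every closed subgroup $G\subset O(V)$, the data above make $\Wc(V,G)$ a $G$-crossed balanced $\mathrm W^*$-tensor category, and there is an equivalence of such categories
\[
\Rep^G(\Heis_V)\cong\Wc(V,G).
\]
\end{maintheorem}

No class in $H^3(G,U(1))$ is left undetermined. The case $G=O(V)$ describes all twisted representations at once. The fusion rules are given in Proposition \ref{prop:fusion}. In higher rank they involve infinite multiplicities as well as direct integrals.

\begin{maintheorem}\label{thm:B}
For every finite subgroup $G\subset O(V)$, the balanced $\mathrm W^*$-tensor category $\Rep(\Heis_V^G)$ is equivalent to the equivariantization $\Wc(V,G)^G$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Conjectures 5.8 and 6.2 of \cite{MS} hold. That is, $\Rep^{\Z/2}(\Heis)$ is the category $\mathcal{TY}(\R,\chi_-,+1)$, with the crossed braiding of \cite[Thm.~5.6]{MS}, and with crossed balance $e^{-ix^2}$ on the invertible object $x\in\R$ and $e^{-\pi i/8}$ on $\tau$.
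\end{maintheorem}

\subsection*{Real phases}
All the intertwiners in the proof normalize the Weyl operators. The Stone-von Neumann theorem therefore reduces the associators, up to scalars, to linear algebra. This linear algebra turns out to be the fusion product of quasi-Hamiltonian spaces of Alekseev, Malkin and Meinrenken \cite{AMM}, in the twisted form of \cite{BY,Mei}.

The main difficulty lies in the scalars. The metaplectic cocycle has a real logarithm \cite{LV,Seg}, and the use of the closely related Maslov index to control anomalies is familiar from topological field theory \cite{Tur}. We show that these real logarithms are compatible with locality (Lemma \ref{lem:commute}). As a result, the pentagon and hexagon equations of the conformal net hold in $\R$, and not only in $\R/2\pi\Z$. Since compact groups have no real cohomology, the real equations can then be solved by averaging.

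\subsection*{Outlook}
Our formulas are Borel in the group variables. They should therefore also describe $\Rep(\Heis_V^G)$ for compact $G$ of positive dimension, through the continuous equivariantization proposed in \cite{MS}. We do not prove this here.

\section{Preliminaries}

Hilbert spaces are separable, and inner products are antilinear in the first variable. We omit identity operators on tensor factors, as well as permutations of tensor factors.

\subsection{Gaussian unitaries and their lifts}
Let $\Gamma(\h)$ be the symmetric Fock space of a Hilbert space $\h$, with vacuum $\Omega$, so that $\Gamma(\h\oplus\h')=\Gamma(\h)\otimes\Gamma(\h')$. Put $[\xi,\eta]:=2\Ima\langle\xi,\eta\rangle$. The Weyl operators satisfy
\[
W(\xi)W(\eta)=e^{-\frac i2[\xi,\eta]}W(\xi+\eta),\qquad\langle\Omega,W(\xi)\Omega\rangle=e^{-\|\xi\|^2/2}.
\]
For a closed real subspace $\kk\subset\h$, we write $\kk'$ for its symplectic complement and $R(\kk):=W(\kk)''$.

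A unitary $U:\Gamma(\h)\to\Gamma(\h')$ is \emph{Gaussian} if $UW(\xi)U^*=W(S\xi)$ for a real linear bijection $S$. We then say that $U$ \emph{acts by} $S$. The map $W$ is a homeomorphism onto a closed subset of the unitary group. It is thus enough to have this relation on a dense real subspace, with $S$ of dense range.

For a symmetric Hilbert-Schmidt operator $Z:\bar\h\to\h$ with $\|Z\|<1$, put $\Omega_Z:=\exp(Z/2)\in\Gamma(\h)$. Let $\mathfrak G$ be the set of unit vectors proportional to some $\Omega_Z$. Gaussian unitaries preserve this class of vectors, and
\[
\langle\Omega_Z,\Omega_{Z'}\rangle=\exp\big(-\tfrac12\tr\log(1-Z^*Z')\big),
\]
see \cite{Sha} and \cite[Sec.~5]{Seg}. In particular $\langle\Omega,U\Omega\rangle\neq0$. If $U^*\Omega\in\C\Omega_Z$ and $U'\Omega\in\C\Omega_{Z'}$, we set
\begin{equation}\label{eq:m}
\mathsf m(U,U'):=-\tfrac12\Ima\tr\log(1-Z^*Z').
\end{equation}
The function $\mathsf m$ is strongly continuous and additive under tensor products. It vanishes if one of its arguments preserves the vacuum, and $|\mathsf m|\le\frac\pi4\dim\h$.

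\begin{definition}
A \emph{lift} of a Gaussian unitary $U$ is a pair $\tilde U=(U,s)$ with $s\in\R$ and $e^{-is}\langle\Omega,U\Omega\rangle>0$. We write $\arg\tilde U:=s$ and $\tilde U+t:=(e^{it}U,s+t)$, and we define
\[
(U,s)(U',s'):=\big(UU',\,s+s'+\mathsf m(U,U')\big),\qquad (U,s)\otimes(U',s'):=(U\otimes U',s+s').
\]
Vacuum-preserving unitaries are always given the lift with $s=0$.
\end{definition}

This product is associative. Indeed, $\mathfrak G$ is homeomorphic to the product of $U(1)$ with a convex set, so its universal cover consists of the pairs $(\xi,t)$ with $e^{-it}\langle\Omega,\xi\rangle>0$. The lift $(U,s)$ corresponds to the unique map of universal covers that covers $U$ and sends $(\Omega,0)$ to $(U\Omega,s)$. By continuity, the product above corresponds to composition of these maps.

We will often use that two continuous families of lifts of the same unitaries differ by a locally constant element of $2\pi\Z$. The next lemma is the most important instance.

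\begin{lemma}\label{lem:commute}
Let $N=R(\kk)$ act on $H=\Gamma(\h)$, and let $K,K',L,L'$ be Fock spaces. If $U\in N\bar\otimes B(L,L')$ and $w\in N'\bar\otimes B(K,K')$ are Gaussian, then $\tilde U\tilde w=\tilde w\tilde U$ on $H\otimes K\otimes L$, for any lifts.
\end{lemma}
\begin{proof}
Add a second copy of $H$, and let $r_t\in U(H\otimes H)$ be the second quantization of the rotation of $\h\oplus\h$ by the angle $t$. It normalizes $N\bar\otimes N=R(\kk\oplus\kk)$, hence also the commutant of this algebra. So $w_t:=r_twr_t^*$ commutes with $U$ for every $t$. The function $\mathsf m(U,w_t)-\mathsf m(w_t,U)$ is then continuous with values in $2\pi\Z$. It vanishes at $t=\pi/2$, where $U$ and $w_t$ act on different tensor factors. Hence it vanishes at $t=0$.
\end{proof}

\subsection{Gaussian families}
Let $E$ be a Euclidean space, with inner product $(-,-)$. A unitary representation $(X,\pi_X)$ of $E$ has a spectral measure $e_X$ on $E$, with $\pi_X(z)=\int e^{i(p,z)}\mathrm de_X(p)$. We call $X$ \emph{Gaussian} if $X=\Gamma(\h_X)$ with $\dim\h_X<\infty$, and $\pi_X=W\circ Q_X$ for a linear map $Q_X:E\to\h_X$ with isotropic range. In this case we define $q_X:\h_X\to E$ by
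\[
(q_Xb,z)=[b,Q_Xz].
\]
The operator $W(b)$ translates the spectral variable by $q_Xb$. For example, $L^2(E)$ is Gaussian, with $\h_X=Q(E)\oplus T(E)$, where $W(Q(z))$ is multiplication by $e^{i(p,z)}$ and $W(T(q))$ is translation by $q$.

A strongly continuous function $\mathbf n$ from $E$ to the unitaries $\Gamma(\m)\to\Gamma(\m')$ gives unitaries
\[
\mathbf n_X:=\int \mathrm de_X(p)\otimes\mathbf n(p):X\otimes\Gamma(\m)\to X\otimes\Gamma(\m'),
\]
natural in $X$. The function $\mathbf n$ is determined by $\mathbf n_{L^2(E)}$. We call $\mathbf n$ a \emph{Gaussian family} if
\[
\mathbf n(p)=\mathbf r(p)\,\mathbf n(0),\qquad\mathbf r(p)=e^{i(p,Bp)/2}W(Ap),
\]
with $\mathbf n(0)$ Gaussian, $A:E\to\m'$ linear and $B$ real symmetric. It is \emph{normalized} if $\langle\Omega,\mathbf n(0)\Omega\rangle>0$.

\begin{lemma}\label{lem:families}
\begin{enumerate}
\item Every Gaussian unitary $L^2(E)\otimes\Gamma(\m)\to L^2(E)\otimes\Gamma(\m')$ that commutes with $L^\infty(E)$ comes from a Gaussian family.
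\item If $\mathbf n$ is a Gaussian family and $X$ is Gaussian, then $\mathbf n_X$ is Gaussian and depends continuously on $Q_X$.
\item If $\mathbf n$ is also normalized, there are unique lifts $\tilde{\mathbf n}_X$ that depend continuously on $Q_X$ and have argument $0$ at $Q_X=0$. They are natural with respect to lifts of Gaussian intertwiners, and
\begin{equation}\label{eq:arg}
\arg\tilde{\mathbf n}_X=-\tfrac12\Ima\tr\log\big(1+\Sigma^{1/2}(C-iB)\Sigma^{1/2}\big)+\mathsf m(\mathbf r_X,\mathbf n(0)).
\end{equation}
Here $\Sigma$ and $C$ are the symmetric operators with $(z,\Sigma z)=\|Q_Xz\|^2$ and $(p,Cp)=\|Ap\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The unitary fixes $Q(E)$, so it sends $T(q)$ to $T(q)+Aq+Q(Bq)$ for some linear maps $A$ and $B$. After dividing by the family $W(Ap)$, we may assume that $A=0$. Then $B$ is symmetric, because $T(E)$ is isotropic. Dividing by $e^{i(p,Bp)/2}$ leaves a unitary that commutes with $B(L^2(E))$.

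(2) Conjugation by $\mathbf r_X$ multiplies $W(\xi)$, for $\xi\in\m'$, by the function $e^{-i[Ap,\xi]}$. It multiplies $W(b)$, for $b\in\h_X$, by $\mathbf r(p)\mathbf r(p-q_Xb)^*$. The results are Weyl operators up to a phase that is quadratic in $b$. This phase vanishes, since conjugation preserves one-parameter groups. Continuity in $Q_X$ follows from the continuity of the functional calculus for bounded continuous functions.

(3) The vacuum expectation of $\mathbf r_X$ is the integral of $e^{-(p,(C-iB)p)/2}$ against the centered Gaussian measure of covariance $\Sigma$. So \eqref{eq:arg} defines continuous lifts. They are unique because the maps $Q_X$ form a cone. An intertwiner $X\to X'$ remains an intertwiner when $Q_X$ and $Q_{X'}$ are multiplied by $s\in[0,1]$. Naturality of the lifts is clear for $s=0$, and hence holds for $s=1$.
\end{proof}

\subsection{The Heisenberg nets and their twisted representations}\label{sec:nets}
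We use the conventions of \cite{MS}, and identify $S^1$ with $\R/\Z$. For $g\in O(V)$, put
\[
L_gV:=\{F\in C^\infty(\R,V)\mid F(x+1)=g^{-1}F(x)\},\qquad [F,F']:=\int_0^1(F,\dot F').
\]
Such a loop has an expansion $\sum_r\hat F_re^{2\pi irx}$ with $g\hat F_r=e^{-2\pi ir}\hat F_r$. Let $\h_g$ be the completion of $L_gV/V^g$ for the norm $\|F\|^2=2\pi\sum_{r>0}r|\hat F_r|^2$, with complex structure $-i\operatorname{sgn}(r)$. Its symplectic form is the one above. We write $H_g:=\Gamma(\h_g)$.

An \emph{interval} is an open interval $I\subset\R$ of length less than $1$, and $I^c:=(\sup I-1,\inf I)$. For $f\in C_c^\infty(I,V)$ put $f^g:=\sum_{m\in\Z}g^mf(\cdot+m)\in L_gV$, and let $\kk_g(I)\subset\h_g$ be the closure of the space of these loops. When $g=1$ we write $\h$, $H$, $\kk(I)$ and $f$. The net $\A=\Heis_V$ is given by $\A(I)=R(\kk(I))\subset B(H)$. An element $k\in O(V)$ induces unitaries $\Gamma(k):H_g\to H_{kgk^{-1}}$, and it acts on $\A$ by $\Ad\Gamma(k)$.

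A $g$-twisted representation of $\A$ amounts to normal representations $\pi_I$ of the algebras $\A(I)$ on one Hilbert space, compatible with inclusions, such that $\pi_{I+1}=\pi_I\circ g$. The group acts by $T_k\pi=\pi\circ k^{-1}$. We use the following results.

\begin{enumerate}
\item[(F1)] A twisted representation carries a unitary action of the universal cover of the M\"obius group, implementing the geometric action. It is obtained by multiplying images of local implementers of diffeomorphisms. The crossed balance of $\Rep^G(\A)$ is $e^{-2\pi iL_0}$ \cite[Secs.~3.5 and 3.6]{MStw}. Moreover $L_0\geq0$, by \cite[Thm.~3.8]{Wei} applied to the restriction of the representation to the Virasoro subnet.
\item[(F2)] Let $\A_\infty$ be the union of the algebras $\A(I)$ with $\bar I\subset(0,1)$, and fix one such interval $I_0$. The functor $\rho\mapsto(H,\rho)$ is an equivalence of crossed braided categories from M\"uger's category of endomorphisms of $\A_\infty$ that are $G$-localized in $I_0$ to $\Rep^G(\A)$. The two actions of $k\in G$ are identified by $\Gamma(k)$ \cite[Thm.~4.9]{MStw}.
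\end{enumerate}

It is convenient to allow multiplicities in (F2), as in \cite{SV}. An \emph{amplimorphism} with multiplicity space $K$ is a unital, locally normal $*$-homomorphism $\rho:\A_\infty\to\bigcup_I\A(I)\bar\otimes B(K)$. It is \emph{$g$-localized} in $I_0$ if it equals the identity to the left of $I_0$ and $g$ to the right of $I_0$. Morphisms are the intertwiners, which lie in $\A(I_0)\bar\otimes B(K,K')$ by Haag duality. The tensor product is $\rho\sigma:=(\rho\otimes\mathrm{id})\circ\sigma$ on objects and $x\otimes y:=x\rho(y)$ on morphisms. The group acts by $\gamma_k\rho:=k\rho k^{-1}$ and $\gamma_kx:=k(x)$. If $\rho$ is $g$-localized, the crossed braiding is
\begin{equation}\label{eq:c}
c_{\rho,\sigma}=\gamma_g(y)^*\rho(y),
\end{equation}
where $y:\sigma\to\sigma'$ is a unitary and $\sigma'$ is localized to the right of $I_0$. The fixed points of $O(V)$ in $\A(I_0)$ contain a type III factor. They thus provide an invariant unitary in $\A(I_0)\bar\otimes B(K,\C)$ for each $K\neq0$. Conjugating by these unitaries turns amplimorphisms into endomorphisms and preserves all the structure, so (F2) holds for amplimorphisms too.

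\section{The category $\Wc(V,G)$}\label{sec:model}

In this section we define the data of $\Wc(V,G)$, using only finite-dimensional symplectic linear algebra. We do not check the coherence axioms here. They will follow in Section \ref{sec:phases} from the comparison with the conformal net.

\subsection{Linear quasi-Hamiltonian spaces}
The following is a linear version of the notions in \cite{AMM,BY,Mei}.

\begin{definition}
A \emph{quasi-Hamiltonian space of degree $g$} is a finite-dimensional real vector space $D$ with a skew form and linear maps $q:D\to V$ and $\Delta:V\to D$ such that
\[
q\Delta=g-1,\qquad[\xi,\Delta v]=\tfrac12\big(q\xi,(1+g)v\big),
\]
and such that $q$ is injective on the radical of the form. We call $q\xi$ the \emph{charge} of $\xi$, and we put $D^\red:=q^{-1}(V^g)$.
\end{definition}

For $k\in O(V)$, let ${}^kD$ be the space $D$ with the maps $kq$ and $\Delta k^{-1}$. It has degree $kgk^{-1}$. If $D_1$ and $D_2$ have degrees $g$ and $h$, their \emph{fusion} $D_1\circledast D_2$ is $D_1\oplus D_2$ with $q(\xi_1,\xi_2)=q\xi_1+q\xi_2$, with $\Delta v=(\Delta hv,\Delta v)$, and with the form
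\begin{equation}\label{eq:fusionform}
[\xi,\xi']=[\xi_1,\xi_1']+[\xi_2,\xi_2']-\tfrac12(q\xi_1,q\xi_2')+\tfrac12(q\xi_2,q\xi_1').
\end{equation}

\begin{lemma}\label{lem:qH}
\begin{enumerate}
\item There is an orthogonal decomposition $D=\Delta(V_g)\oplus D^\red$, and $D^\red$ is symplectic.
\item $D_1\circledast D_2$ is a quasi-Hamiltonian space of degree $gh$, and $\circledast$ is strictly associative.
\item The map $\mathsf B(\xi_1,\xi_2):=(\xi_2,\,\xi_1-\Delta q\xi_2)$ is an isomorphism $D_1\circledast D_2\to{}^gD_2\circledast D_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The decomposition exists because $g-1$ is invertible on $V_g$, and it is orthogonal by the second axiom. Let $\xi$ be in the radical of $D^\red$. Then $\xi$ is in the radical of $D$, and $(q\xi,z)=[\xi,\Delta z]=0$ for all $z\in V^g$. So $q\xi=0$, and $\xi=0$.

(2) Associativity and the first two axioms follow by substitution. Let $(\xi_1,\xi_2)$ be in the radical, with $q\xi_1=-q\xi_2$. Its pairing with $(\Delta v,0)$ is
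\[
\tfrac12(q\xi_1,(1+g)v)-\tfrac12(q\xi_1,(g-1)v)=(q\xi_1,v).
\]
Hence both charges vanish. Each $\xi_i$ is then in the radical of $D_i$, and so is zero.

(3) The map $\mathsf B$ is bijective and preserves $q$ and $\Delta$. Write $u=q\xi_2$ and $u'=q\xi_2'$. Then
\begin{align*}
[\mathsf B(\xi_1,0),\mathsf B(0,\xi_2)]&=-\tfrac12(q\xi_1,(1+g)u)+\tfrac12(q\xi_1,gu)=-\tfrac12(q\xi_1,u),\\
[\mathsf B(0,\xi_2),\mathsf B(0,\xi_2')]&=[\xi_2,\xi_2']+[\Delta u,\Delta u']-\tfrac12(gu,u')+\tfrac12(u,gu')=[\xi_2,\xi_2'],
\end{align*}
so $\mathsf B$ preserves the form.
\end{proof}

\subsection{Objects and tensor product}
The component of degree $g$ of $\Wc(V,G)$ is $\Rep(V^g)$, and a general object is a countable direct sum of homogeneous ones. We write $\tau_{g,p}$ for the character $e^{i(p,-)}$ of $V^g$, and $\tau_g:=\tau_{g,0}$. A Gaussian object $X$ of degree $g$ has an associated quasi-Hamiltonian space $D(X):=V_g\oplus\h_X$, given by
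\begin{gather*}
[(v,b),(v',b')]=\tfrac12\big((g-1)v,(g+1)v'\big)+[b,b'],\\
q(v,b)=(g-1)v+q_Xb,\qquad\Delta v=\big((1-P_g)v,\,Q_XP_gv\big).
\end{gather*}
Note that $D(X)^\red=\h_X$. We define
\[
\bb_{g,h}:=\big(D(\tau_g)\circledast D(\tau_h)\big)^\red\subset V_g\oplus V_h.
\]
This space is symplectic by Lemma \ref{lem:qH}. The polar decomposition of its form, with respect to the Euclidean structure of $V\oplus V$, provides a compatible complex structure. This makes $\bb_{g,h}$ a Hilbert space.

\begin{definition}
For $X\in\Rep(V^g)$ and $Y\in\Rep(V^h)$, the object $X\odot Y$ is the Hilbert space $X\otimes Y\otimes\Gamma(\bb_{g,h})$, on which $z\in V^{gh}$ acts by
\begin{equation}\label{eq:tensor}
\pi_X(P_gz)\otimes\pi_Y(P_hz)\otimes W\big((1-P_g)hz,\,(1-P_h)z\big).
\end{equation}
On morphisms, $x\odot y:=x\otimes y\otimes1$. The group acts by $T_kX:=(X,\pi_X\circ k^{-1})$, so that $T_kT_l=T_{kl}$. The isomorphism $T_k(X\odot Y)\to T_kX\odot T_kY$ is the second quantization $\Gamma(k)$ of $k\oplus k:\bb_{g,h}\to\bb_{kgk^{-1},khk^{-1}}$.
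\end{definition}

\begin{proposition}\label{prop:fusion}
Put $2m:=\dim V_g+\dim V_h+\dim V_{gh}-2\dim(V_g+V_h)$. Then
\[
\tau_{g,p}\odot\tau_{h,p'}\cong L^2(\R^m)\otimes\int^\oplus_{V^{gh}\cap(V_g+V_h)}\tau_{gh,\,P_{gh}(p+p')+u}\;\mathrm du.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:qH}, $\dim_\R\bb_{g,h}=\dim V_g+\dim V_h-\dim V_{gh}$. The map $V^{gh}\to\bb_{g,h}$ in \eqref{eq:tensor} has kernel $V^g\cap V^h$. Its range is isotropic, of dimension $\dim(V_g+V_h)-\dim V_{gh}$. Now take a Schr\"odinger model in which this range acts by multiplication operators.
\end{proof}

For example, if $g$ is a rotation of $\R^2$ of order $3$, then $\tau_g\odot\tau_g$ is an infinite multiple of $\tau_{g^2}$.

\begin{lemma}\label{lem:j}
There is a linear map $R_{g,h}:V^g\oplus V^h\to V\oplus V$ such that, for all Gaussian objects $X$ and $Y$ of degrees $g$ and $h$, the formulas
\[
j(\Delta v)=\Delta v,\qquad j(\eta)=\eta,\qquad j(b)=b+(\Delta\oplus\Delta)R_{g,h}(q_X\oplus q_Y)b
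\]
define an isomorphism $j=j_{X,Y}:D(X\odot Y)\to D(X)\circledast D(Y)$. Here $v\in V_{gh}$, $\eta\in\bb_{g,h}$ and $b\in\h_X\oplus\h_Y$.
\end{lemma}
\begin{proof}
Write $\mathbf q:=(q_X\oplus q_Y)b$ and $Q:=Q_X\oplus Q_Y$. Apply Lemma \ref{lem:qH}(1) to $D(\tau_g)\circledast D(\tau_h)$. It gives a unique $R'\mathbf q\in V_g\oplus V_h$ such that $b+R'\mathbf q$ has charge in $V^{gh}$ and is orthogonal to $\bb_{g,h}$. By \eqref{eq:fusionform}, the map $R'$ is linear and independent of $X$ and $Y$.

The pairing of $b+R'\mathbf q$ with $b'+R'\mathbf q'$ exceeds the pairing of $b$ with $b'$ in $\h_X\oplus\h_Y$ by a skew form in $\mathbf q$ and $\mathbf q'$. Write this form as $-2(\mathbf q,R''\mathbf q')$, with $R''$ a skew endomorphism of $V^g\oplus V^h$. Since $[b+R'\mathbf q,Q\mathbf z]=(\mathbf q,\mathbf z)$, adding $QR''\mathbf q$ removes the excess. So, with $R_{g,h}:=R'+R''$, the map $j$ restricts to a symplectic map $\h_{X\odot Y}\to(D(X)\circledast D(Y))^\red$. It is bijective, as the dimensions agree.

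The map $j$ fixes $\bb_{g,h}$ and the range of $Q$. Also $P_ghz=P_gz$ for $z\in V^{gh}$. Hence $j\Delta z=\Delta z$ by \eqref{eq:tensor}. On the reduced spaces the charge is determined by $(q\xi,z)=[\xi,\Delta z]$, so it is preserved too. We conclude by Lemma \ref{lem:qH}(1).
\end{proof}

\begin{remark}\label{rk:choices}
The complex structures on $\bb_{g,h}$ and the maps $R_{g,h}$ that we have constructed are Borel in $(g,h)$ and equivariant under conjugation. Everything below holds for any other choices with these two properties.
\end{remark}

\subsection{Associators, crossed braiding and crossed balance}
Take $X=L^2(V^g)$, $Y=L^2(V^h)$ and $Z=L^2(V^k)$, and identify $D(T_gY)$ with ${}^gD(Y)$. The isomorphisms
\begin{equation}\label{eq:linear}
j_{X,Y\odot Z}^{-1}\,(1\oplus j_{Y,Z})^{-1}\,(j_{X,Y}\oplus1)\,j_{X\odot Y,Z}\qquad\text{and}\qquad j_{T_gY,X}^{-1}\,\mathsf B\,j_{X,Y}
\end{equation}
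restrict to symplectic maps between the reduced spaces. These fix the ranges of $Q_X$, $Q_Y$ and $Q_Z$. By the Stone-von Neumann theorem and Lemma \ref{lem:families}, they are implemented by unique normalized Gaussian families, $\ba$ over $V^g\oplus V^h\oplus V^k$ and $\br$ over $V^g\oplus V^h$. For arbitrary objects of degrees $g,h,k$ we obtain natural unitaries
\[
\ba_{X,Y,Z}:(X\odot Y)\odot Z\to X\odot(Y\odot Z),\qquad\br_{X,Y}:X\odot Y\to T_gY\odot X.
\]
These are morphisms, because the intertwining relation holds for almost all values of the spectral variables, and hence for all of them by continuity.

Now take $X,Y,Z,Z'$ to be $\tau_g,\tau_h,\tau_k,\tau_l$. Using the lifts of Lemma \ref{lem:families}, we measure the failure of the pentagon and of a hexagon by
\begin{align*}
\mathsf p(g,h,k,l):={}&\arg\big(\tilde\ba_{X,Y,Z\odot Z'}\,\tilde\ba_{X\odot Y,Z,Z'}\big)
-\arg\big((1\odot\tilde\ba_{Y,Z,Z'})\,\tilde\ba_{X,Y\odot Z,Z'}\,(\tilde\ba_{X,Y,Z}\odot1)\big),\\
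\mathsf x(g,h,k):={}&\arg\big(\tilde\ba_{T_gY,T_gZ,X}\,(\Gamma(g)\odot1)\,\tilde\br_{X,Y\odot Z}\,\tilde\ba_{X,Y,Z}\big)\\
&-\arg\big((1\odot\tilde\br_{X,Z})\,\tilde\ba_{T_gY,X,Z}\,(\tilde\br_{X,Y}\odot1)\big).
\end{align*}
By \eqref{eq:m} and \eqref{eq:arg}, each of these is a finite sum of terms $\pm\frac12\Ima\tr\log M$. Here $M$ is a matrix of size $O(n)$ with spectrum in the right half-plane. So $\mathsf p$ and $\mathsf x$ are bounded. They are also Borel and invariant under conjugation. Using the Haar probability measure of $G$, and writing ${}^gh:=ghg^{-1}$, we set
\begin{align}
\phi(g,h,k)&:=\int_G\mathsf p(g,h,k,l)\,\mathrm dl,\label{eq:phi}\\
\psi(g,h)&:=\int_G\Big(\mathsf x(g,h,k)+\phi(g,h,k)-\phi({}^gh,g,k)+\phi({}^gh,{}^gk,g)\Big)\mathrm dk.\label{eq:psi}
\end{align}

\begin{definition}
The associator of $\Wc(V,G)$ is $e^{i\phi(g,h,k)}\ba$, and its crossed braiding is $e^{i\psi(g,h)}\br$. The crossed balance $X\to T_gX=X$ is the function \eqref{eq:balance} of the spectral variable $p$. The unit is $\tau_1$, and the unitors are determined by the associator and $\tau_1\odot\tau_1=\tau_1$.
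\end{definition}

All these maps are strongly continuous in the spectral variables. For finite $G$, they therefore define a continuous tensor category in the sense of \cite{MSTY}, on the $\mathrm C^*$-algebra $\bigoplus_gC_0(V^g)$.

\section{The categories of twisted representations}

We show that $\Rep^g(\A)\cong\Rep(V^g)$ for every $g\in O(V)$, of finite or infinite order, and we compute $L_0$. The strategy for the classification is that of \cite[Secs.~3 and 4]{MS}. We then realize these representations by amplimorphisms.

\subsection{Constructing twisted representations}

\begin{proposition}\label{prop:u}
For each interval $I$ there is a canonical Gaussian unitary $u_{g,I}:H_g\to H$ that sends $W(f^g)$ to $W(f)$ for all $f\in C_c^\infty(I,V)$. It satisfies $\Gamma(k)u_{g,I}=u_{kgk^{-1},I}\Gamma(k)$.
\end{proposition}
\begin{proof}
By Poisson summation,
\[
\|f^g\|^2-\|f\|^2=-\frac1{2\pi}\sum_{m\ne0}\iint\frac{\big(f(x),(g^m-1)f(y)\big)}{(x-y+m)^2}\,\mathrm dx\,\mathrm dy .
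\]
The kernel is smooth near $\bar I\times\bar I$. Both norms are equivalent to the Sobolev $H^{1/2}$-norm on $C_c^\infty(I,V)$, and their squares differ by a form of trace class. By the Powers-St\o rmer inequality \cite{PS}, the square roots of the two covariance operators differ by a Hilbert-Schmidt operator. This and the equivalence of the norms are the conditions of Araki and Yamagami \cite{AY} for two quasi-free states to be quasi-equivalent.

Suppose that $\xi\in\h_g$ is orthogonal to $\kk_g(I)$. For $f\in C_c^\infty(I,V)$, the function $s\mapsto\langle\xi,f^g(\cdot-s)\rangle$ extends holomorphically to the upper half-plane and vanishes near $0$. So it vanishes everywhere, and $\xi=0$. The same holds for $I^c$. Thus $\Omega$ is cyclic and separating for $R(\kk_g(I))$. It follows that $W(f^g)\mapsto W(f)$ extends to an isomorphism $R(\kk_g(I))\to\A(I)$ of factors in standard form.

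Let $u_{g,I}$ be the unique unitary that implements this isomorphism and preserves the natural cones of the vacua \cite{Haa}. It intertwines the modular conjugations. These are second quantizations of antiunitaries which exchange $\kk_g(I)$ with $\kk_g(I)'$, and $\kk(I)$ with $\kk(I)'$ \cite{EO}. So $u_{g,I}$ sends the Weyl operators of $\kk_g(I)+\kk_g(I)'$ to those of $\kk(I)+\kk(I)'$. Both spaces are dense, because the algebras are factors. Hence $u_{g,I}$ is Gaussian. Equivariance follows from uniqueness.
\end{proof}

Every $g$-twisted representation $\pi$ carries a strongly continuous representation $W_\pi$ of the Weyl relations of $L_gV$, determined by $W_\pi(f^g)=\pi_I(W(f))$. To define $W_\pi(F)$, cut $F$ into pieces supported on arcs of length less than $1/4$, and multiply their operators with the phase prescribed by the Weyl relations. Any two such arcs lie in a common interval. The relations therefore hold pairwise, and the result is independent of the decomposition.

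A \emph{profile} is a smooth real function $\varphi$ on $S^1$ with integral $1$. For $X\in\Rep(V^g)$, let $F\in L_gV$ act on $H_g\otimes X$ by
\begin{equation}\label{eq:Pi}
W(F)\otimes\pi_X\Big(\int_0^1\varphi\,P_gF\Big).
\end{equation}
If $\dot\kappa=\varphi'-\varphi$, the Gaussian family $p\mapsto W(\kappa p)$ intertwines the actions for the profiles $\varphi$ and $\varphi'$. We can thus move the profile away from any given interval. By Proposition \ref{prop:u}, the action is then locally normal, and \eqref{eq:Pi} defines a $g$-twisted representation $\Pi^\varphi_X$ of $\A$.

\subsection{Characterizing $\Rep^g(\Heis_V)$}

\begin{theorem}\label{thm:class}
For every profile $\varphi$, the functor $X\mapsto\Pi_X^\varphi$ is an equivalence $\Rep(V^g)\to\Rep^g(\A)$. On $\Pi_X^\varphi$ we have
\begin{equation}\label{eq:L0}
e^{-2\pi iL_0}=\Gamma(g^{-1})\otimes\int e^{-2\pi i\mathsf w_g}e^{-i|p|^2/2}\,\mathrm de_X(p).
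\end{equation}
\end{theorem}
\begin{proof}
Changes of profile commute with the right-hand side of \eqref{eq:L0}, so we may take $\varphi=1$. The loops with $\hat F_0=0$ act irreducibly on $H_g$ and trivially on $X$, and the constant loops act by $\pi_X$. Hence the functor is fully faithful.

Let $\pi\ne0$ be a $g$-twisted representation. By (F1), the spectrum of $L_0$ has a minimum $E$. Let $r_0$ be the least positive frequency of $L_gV$. For each $r>0$, the modes of frequency $\pm r$ span a finite-dimensional, rotation invariant symplectic space. By the Stone-von Neumann theorem, they split off a Fock space as a tensor factor, with number operator $N_r$. In this factorization $L_0=rN_r\otimes1+1\otimes L'$, where $L'\geq E$. A unit vector with spectral support in $[E,E+r_0)$ is therefore annihilated by every $N_r$. It generates a copy of $H_g$ under the loops with $\hat F_0=0$.

The orthogonal complement of all such copies is invariant under rotations, so the same argument shows that it is zero. Thus the Hilbert space of $\pi$ is $H_g\otimes X$. The constant loops are central and act on $X$, which gives $\pi\cong\Pi^1_X$.

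The M\"obius action in (F1) is compatible with direct integrals, so it suffices to prove \eqref{eq:L0} for $X=\tau_{g,p}$. By irreducibility, $L_0$ is the generator of the second quantized rotations plus a constant $\mathsf w$. We recall the usual computation of this constant, whose value is well known \cite{DFMS}. The eigenspaces of $L_0$ are finite-dimensional, so their vectors are smooth for both the M\"obius group and the Weyl operators. Let $J_r(v)$ be $(2\pi)^{-1/2}$ times the generator associated with the complex loop $ve^{2\pi irx}$. Then
\[
[J_r(v),J_{r'}(w)]=r\,\delta_{r+r',0}(v,w),\qquad[L_{-1},J_r(v)]=-rJ_{r-1}(v),\qquad J_0(v)=(2\pi)^{-1/2}(p,v).
\]
The relations $J_r(v)L_{-1}\Omega=rJ_{r-1}(v)\Omega$, for $r>0$, force
\[
L_{-1}\Omega=\tfrac12\sum_{0\le r\le1}\sum_eJ_{-r}(\bar e)J_{r-1}(e)\Omega,
\]
where $e$ runs over an orthonormal basis of $\ker(g-e^{-2\pi ir})\subset V_\C$. Hence
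\[
2\mathsf w=\|L_{-1}\Omega\|^2=\tfrac12\sum_j\lambda_j(1-\lambda_j)+\frac{|p|^2}{2\pi}.
\]
Finally, the rotation by $-2\pi$ sends $F$ to $F(\cdot+1)=g^{-1}F$.
\end{proof}

\subsection{Localizing the representations}\label{sec:loc}
Fix intervals $I_-<I_0<I_+$ with disjoint closures. Assume that these closures lie in an interval $I$ with $\bar I\subset(0,1)$. Fix a profile $\varphi_0$ supported in $I_0$. For $X\in\Rep(V^g)$, put
\[
\rho_X:=\Ad(u_{g,I_0^c})\circ\Pi_X^{\varphi_0}.
\]
By Haag duality, this is an amplimorphism with multiplicity space $X$, and it is $g$-localized in $I_0$. Theorem \ref{thm:class} says that
\[
\Phi(X):=\rho_X,\qquad\Phi(x):=1\otimes x
\]
is an equivalence of $\mathrm W^*$-categories from $\Wc(V,G)$ to the category of $G$-localized amplimorphisms. By Proposition \ref{prop:u}, we have $\gamma_k\rho_X=\rho_{T_kX}$.

A \emph{Gaussian amplimorphism} is a finite product of amplimorphisms $\rho_X$ with $X$ Gaussian. We use the same name when $I_0$ is replaced by $I_+$. Let $\rho$ be Gaussian, with multiplicity space $K$.
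\begin{itemize}
\item An \emph{implementer} of $\rho$ is a Gaussian unitary $v:H\otimes K'\to H\otimes K$ such that $\rho(a)=vav^*$ for all $a\in\A(I)$.
\item A \emph{transporter} of $\rho$ is a Gaussian unitary intertwiner from $\rho$ to a Gaussian amplimorphism localized in $I_+$.
\end{itemize}
Both exist. For $\rho_X$ they are given by the Gaussian families
\begin{equation}\label{eq:vy}
u_{g,I_0^c}\,W(\kappa p)\,u_{g,I}^*\qquad\text{and}\qquad u_{g,I_+^c}\,W(\kappa'p)\,u_{g,I_0^c}^*.
\end{equation}
Here $\kappa$ changes a profile supported outside $\bar I$ into $\varphi_0$, and $\kappa'$ changes $\varphi_0$ into a profile supported in $I_+$. For a product $\rho\sigma$, we take $v_\rho v_\sigma$ and $y_\rho\,\rho(y_\sigma)$.

\section{Providing a tensorator}

The goal of this section is the following result, which identifies the associator and the crossed braiding up to scalars.

\begin{proposition}\label{prop:tensorator}
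There are normalized Gaussian families $\mathbf t$ over the spaces $V^g\oplus V^h$, equivariant under conjugation, that give natural unitary morphisms $\mathbf t_{X,Y}:\rho_{X\odot Y}\to\rho_X\rho_Y$. The associator and the crossed braiding transported along $(\Phi,\mathbf t)$ are multiples of $\ba$ and $\br$, by scalars that depend only on the degrees.
\end{proposition}

We will realize $D(X)$ as a space of Weyl operators that intertwine $\rho_X$ up to a charge placed in $I_-$. Composition of amplimorphisms will then correspond to fusion.

\subsection{Charged fields}
Fix a profile $\varphi$ supported in $I_-$, and put $\epsilon(F):=\int_0^1\varphi F$. Pick $\chi\in C_c^\infty(I)$ with $\chi(x)=\int_0^x\varphi$ for $x\le\sup I_+$. For $v\in V$, let $F_v\in L_gV$ be the loop given on $[0,1]$ by
\[
F_v(x)=gv+\Big(\int_0^x\varphi\Big)(1-g)v.
\]
We view elements of $\kk(I)$ as $H^{1/2}$-functions supported in $\bar I$, and we extend $\epsilon$ by zero on multiplicity summands.

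Let $\rho$ be a Gaussian amplimorphism of degree $g$, with multiplicity space $\Gamma(\m)$. A loop $F\in L_gV$ acts in the corresponding twisted representation by a Weyl operator $W(S_\rho F)$. The map $S_\rho$ extends to a bounded map $\kk(I)\to\kk(I)\oplus\m$. We extend it by the identity on other multiplicity summands, so that $S_{\rho\sigma}=S_\rho S_\sigma$ on $\kk(I)$. Cutting $F_v$ with $\chi$, and using that constants vanish in $\h$, we find
\begin{equation}\label{eq:Delta}
\Delta_\rho v:=S_\rho F_v=S_\rho(\chi v)-\chi gv.
\end{equation}

A vector $\xi\in\h\oplus\m$ is a \emph{field of charge $q\in V$} for $\rho$ if
\[
[\xi,S_\rho F]=(q,\epsilon F)\qquad\text{for all }F\in L_gV.
\]
By integration by parts, $\Delta_\rho v$ is a field of charge $(g-1)v$. Let us test a field $\xi$ against loops supported outside the localization interval of $\rho$. We find that the $\h$-component of $\xi$ equals $-\chi q$ to the left of that interval, and $0$ to its right. In particular,
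\begin{equation}\label{eq:eps}
\xi\in\kk(I)\oplus\m,\qquad\epsilon(\xi)=-q/2.
\end{equation}

\begin{definition}
A quasi-Hamiltonian space $D$ is a \emph{complete system of fields} for $\rho$ if it is embedded in the space of fields in a way that preserves the form and the charge, if $\Delta=\Delta_\rho$, and if $S_\rho\kk(I)+D$ is dense in $\kk(I)\oplus\m$.
\end{definition}

\begin{lemma}\label{lem:standard}
For Gaussian $X$, the space $D(X)$ is a complete system of fields for $\rho=\rho_X$.
\end{lemma}
\begin{proof}
Let $\kappa\in C_c^\infty(I)$ satisfy $\dot\kappa=\varphi_0-\varphi$. We use the embedding
\[
(v,b)\mapsto\Delta_\rho v+\hat b,\qquad\hat b:=b+S_\rho(\kappa\,q_Xb).
\]
By \eqref{eq:Pi}, $\hat b$ is a field of charge $q_Xb$, and $\Delta_\rho z=Q_Xz$ for $z\in V^g$. In $[\hat b,\hat b']$ the two mixed terms cancel and $[\kappa q,\kappa q']=0$, so $[\hat b,\hat b']=[b,b']$. The other pairings follow from $\epsilon F_v=\frac12(1+g)v$.

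It remains to show density. An element of $\kk_g(I^c)'$ is a twisted $H^{1/2}$-loop that is constant on $I^c$. After subtracting some $F_v$, it is supported in $\bar I+\Z$. It then lies in $\kk_g(I)$, by dilation and mollification. So $\kk_g(I)$ and the $F_v$ span $\kk_g(I^c)'$. The unitary $u_{g,I_0^c}$ carries this space onto $\kk(I^c)'=\kk(I)$. Finally, $S_\rho\kk(I)+D(X)$ contains $\h_X$, by the formula for $\hat b$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $D_1$ and $D_2$ be complete systems of fields for Gaussian amplimorphisms $\rho$ and $\sigma$, localized in $I_0$ and of degrees $g$ and $h$.
\begin{enumerate}
\item The map $(\xi_1,\xi_2)\mapsto\xi_1+S_\rho\xi_2$ makes $D_1\circledast D_2$ a complete system of fields for $\rho\sigma$.
\item If Gaussian morphisms $x$ and $y$ act on $D_1$ and $D_2$ by $f_1$ and $f_2$, then $x\otimes y$ acts on $D_1\circledast D_2$ by $f_1\oplus f_2$.
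\item The crossed braiding $c_{\rho,\sigma}$ acts on $D_1\circledast D_2$ by $\mathsf B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $f\in\kk(I)$, the vector $S_\sigma f-f$ is symplectically orthogonal to all test functions to the left of $I_0$. It therefore vanishes there, and $\epsilon S_\sigma f=\epsilon f$. It follows that $\xi_1$ and $S_\rho\xi_2$ satisfy the field relation for $\rho\sigma$ on loops supported in $I$, with charges $q\xi_1$ and $q\xi_2$. On loops supported away from the convex hull of $I_-\cup I_0$, the relation holds by locality. These two kinds of loops span $L_{gh}V$. By \eqref{eq:eps},
\[
[\xi_1,S_\rho\xi_2]=(q\xi_1,\epsilon\xi_2)=-\tfrac12(q\xi_1,q\xi_2),
\]
which agrees with \eqref{eq:fusionform}. So the map preserves the form and the charge, and is injective by Lemma \ref{lem:qH}(2). Equation \eqref{eq:Delta} gives $\Delta_{\rho\sigma}v=\Delta_\rho hv+S_\rho\Delta_\sigma v$. For density, apply $S_\rho$ to the density statement for $\sigma$, and then use the one for $\rho$.

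(2) The operator $W(\xi_1)$ commutes with the image under $\rho$ of every algebra localized to the right of $I_-$. So $\rho(y)$ sends $\xi_1+S_\rho\xi_2$ to $\xi_1+S_\rho f_2\xi_2$. The morphism $x:\rho\to\rho'$ sends this to $f_1\xi_1+S_{\rho'}f_2\xi_2$.

(3) Use a transporter $y:\sigma\to\sigma'$ in \eqref{eq:c}. It sends $\xi_2$ to a field $\xi_2'$ for $\sigma'$, of the same charge $q$. As in (2), $\rho(y)$ sends $\xi_1+S_\rho\xi_2$ to $\xi_1+S_\rho\xi_2'$. The function $\xi_2'+\chi q$ is supported to the right of $I_0$, where $S_\rho$ acts as $g$. By \eqref{eq:Delta},
\[
\xi_1+S_\rho\xi_2'=g\xi_2'+\eta,\qquad\eta:=\xi_1-\Delta_\rho q.
\]
The field $\eta$ is supported to the left of $I_+$, so $\eta=S_{\gamma_g\sigma'}\eta$. Hence $\gamma_g(y)^*$ sends this vector to $g\xi_2+S_{\gamma_g\sigma}\eta$, which is the image of $\mathsf B(\xi_1,\xi_2)$.
\end{proof}

\begin{lemma}\label{lem:recognition}
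Let $D$ and $D'$ be complete systems of fields for $\rho$ and $\rho'$, both of degree $g$. Every isomorphism $D\to D'$ is implemented by a Gaussian unitary morphism $\rho\to\rho'$, unique up to a scalar.
\end{lemma}
\begin{proof}
The space $S_\rho(L_gV)+D$ is dense in $\h\oplus\m$, since its closure contains $\kk(I^c)$ and $\kk(I)\oplus\m$. This gives uniqueness. Put $L^0:=\{F\in L_gV\mid P_g\epsilon F=0\}$, so that $L_gV=L^0\oplus V^g$. By Lemma \ref{lem:qH}(1), the dense space above equals $S_\rho(L^0)+D^\red$. These two summands are symplectically orthogonal.

Apply Theorem \ref{thm:class} with the profile $\varphi$. It identifies the Hilbert space of $\rho$ with $H_g\otimes K$, where $F\in L^0$ acts by $W(F)\otimes1$. Then $W(D^\red)$ acts on $K$, and it does so irreducibly by density. In the same way, $\rho'$ lives on $H_g\otimes K'$. The Stone-von Neumann theorem provides a unitary $t:K\to K'$ implementing $D^\red\to D'^\red$. The unitary $1\otimes t$ intertwines the actions of $L^0$ and of $\Delta(V^g)\subset D^\red$. Hence it intertwines the actions of all of $L_gV$. It acts on $D$ as required, and it is Gaussian by density.
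\end{proof}

\subsection{The tensorator}

\begin{proof}[Proof of Proposition \ref{prop:tensorator}]
First take $X=L^2(V^g)$ and $Y=L^2(V^h)$. By the three lemmas above, $j_{X,Y}$ is implemented by a Gaussian morphism $\rho_{X\odot Y}\to\rho_X\rho_Y$, unique up to a scalar. It commutes with $L^\infty(V^g\oplus V^h)$, because $j$ fixes the ranges of $Q_X$ and $Q_Y$. So it comes from a Gaussian family $\mathbf t$, which we normalize. Uniqueness gives equivariance. The intertwining relation for Weyl operators holds at almost every point of $V^g\oplus V^h$, and hence at every point. Thus $\mathbf t_{X,Y}$ is a morphism for all $X$ and $Y$.

Call a Gaussian object $X$ \emph{faithful} if $Q_X$ is injective. By Darboux's theorem, a faithful object is isomorphic to some $L^2(V^g)\otimes\Gamma(\m)$ through a Gaussian unitary. Both $j$ and $\mathbf t$ are natural for such isomorphisms, and both are trivial on $\m$. So $\mathbf t_{X,Y}$ acts on fields by $j_{X,Y}$ whenever $X$ and $Y$ are faithful. By \eqref{eq:tensor}, products of faithful objects are faithful.

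The transported associator $\alpha$ and crossed braiding $\beta$ are defined by
\begin{equation}\label{eq:transport}
\Phi(\alpha)=\mathbf t_{X,Y\odot Z}^{-1}\,\rho_X(\mathbf t_{Y,Z})^{-1}\,\mathbf t_{X,Y}\,\mathbf t_{X\odot Y,Z},\qquad
\Phi(\beta)=\mathbf t_{T_gY,X}^{-1}\,c_{\rho_X,\rho_Y}\,\mathbf t_{X,Y}.
\end{equation}
Take $X$, $Y$ and $Z$ to be the regular representations. By Lemma \ref{lem:product}, these two morphisms act on fields by the maps \eqref{eq:linear}. Morphisms preserve charges and intertwine the maps $S_\rho$, so we may replace $\hat b$ by $b$. Therefore $\alpha$ and $\beta$ implement the same symplectic maps as $\ba$ and $\br$, and agree with them up to scalars. By \eqref{eq:vy}, every factor in \eqref{eq:transport} is given by a strongly continuous function of the spectral variables of $X$, $Y$ and $Z$. Hence the same scalars work for all objects.
\end{proof}

\section{Getting the phases right}\label{sec:phases}

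We now determine the scalars in Proposition \ref{prop:tensorator}. We first show that the tensor product and the crossed braiding of Gaussian amplimorphisms act on lifts. This turns the pentagon and the hexagon into equations between real cochains, which we then solve.

\subsection{Lifting the crossed braided structure}
Let $\rho$ be a Gaussian amplimorphism with implementer $v$. For a Gaussian unitary $U\in\A(I)\bar\otimes B(L,L')$, define
\[
\rho(\tilde U):=\tilde v\,\tilde U\,\tilde v^{-1},\qquad\gamma_k(\tilde U):=\Gamma(k)\,\tilde U\,\Gamma(k)^{-1}.
\]
These are lifts of $\rho(U)$ and $\gamma_k(U)$, and they are multiplicative in $\tilde U$. If $\rho$ has degree $g$ and $y$ is a transporter of $\sigma$, put
\[
\tilde c_{\rho,\sigma}:=\gamma_g(\tilde y)^{-1}\rho(\tilde y).
\]
The choices of the lifts $\tilde v$ and $\tilde y$ cancel in these formulas.

\begin{proposition}\label{prop:lifted}
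The lifts $\rho(\tilde U)$ and $\tilde c_{\rho,\sigma}$ do not depend on $v$ and $y$. Gaussian amplimorphisms localized in $I_0$, together with lifts of Gaussian morphisms, form a strict monoidal category with $\tilde x\otimes\tilde y:=\tilde x\rho(\tilde y)$, on which $G$ acts strictly. The family $\tilde c_{\rho,\sigma}$ is natural in $\sigma$, and
\begin{equation}\label{eq:liftedhex}
\tilde c_{\rho,\sigma_1\sigma_2}=(\gamma_g\sigma_1)(\tilde c_{\rho,\sigma_2})\;\tilde c_{\rho,\sigma_1}.
\end{equation}
\end{proposition}
\begin{proof}
Two implementers of $\rho$ differ by a Gaussian unitary that commutes with $\A(I)$. Its lifts commute with $\tilde U$ by Lemma \ref{lem:commute}. So $\rho(\tilde U)$ is well defined.

The unitaries $v_\rho v_\sigma$ and $\Gamma(k)v_\rho\Gamma(k)^*$ are implementers of $\rho\sigma$ and $\gamma_k\rho$. For a Gaussian morphism $x:\rho\to\rho'$, the unitary $xv_\rho$ is an implementer of $\rho'$. Hence
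\begin{equation}\label{eq:interchange}
(\rho\sigma)(\tilde U)=\rho(\sigma(\tilde U)),\qquad\gamma_k(\rho(\tilde U))=(\gamma_k\rho)(\gamma_k\tilde U),\qquad\tilde x\,\rho(\tilde U)=\rho'(\tilde U)\,\tilde x.
\end{equation}
These identities give strict associativity, the action of $G$, and the interchange law.

Two transporters of $\sigma$ differ by a Gaussian unitary $z$ localized in $I_+$. The unitary $\Gamma(g)^*v_\rho$ commutes with $\A(I_+)$. So $\rho(\tilde z)=\gamma_g(\tilde z)$, by Lemma \ref{lem:commute} for $\kk(I_+)$. This shows that $\tilde c$ is well defined. It also shows naturality in $\sigma$, since the composite of a Gaussian morphism and a transporter is a transporter. Finally, the transporter $y_1\sigma_1(y_2)$ of $\sigma_1\sigma_2$ gives
\[
\tilde c_{\rho,\sigma_1\sigma_2}=(\gamma_g\sigma_1)(\gamma_g\tilde y_2)^{-1}\;\tilde c_{\rho,\sigma_1}\;(\rho\sigma_1)(\tilde y_2).
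\]
We obtain \eqref{eq:liftedhex} by applying the last identity of \eqref{eq:interchange} to $x=c_{\rho,\sigma_1}$.
\end{proof}

By Lemma \ref{lem:families}, the tensorator has lifts $\tilde{\mathbf t}_{X,Y}$ on Gaussian objects, and they are natural and equivariant. The formulas \eqref{eq:transport} then define lifts $\tilde\alpha$ and $\tilde\beta$. Since $\tilde\alpha$ is transported from a strict monoidal category, it satisfies the pentagon equation as an identity between lifts.

\begin{lemma}\label{lem:borel}
There are conjugation invariant Borel functions $\mathsf a:G^3\to\R$ and $\mathsf b:G^2\to\R$ such that
\[
\tilde\alpha_{X,Y,Z}=\tilde\ba_{X,Y,Z}+\mathsf a(g,h,k),\qquad\tilde\beta_{X,Y}=\tilde\br_{X,Y}+\mathsf b(g,h)
\]
for all Gaussian objects $X,Y,Z$ of degrees $g,h,k$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:tensorator}, the lifts differ by real numbers whose classes modulo $2\pi$ depend only on the degrees. Multiply $Q_X$, $Q_Y$ and $Q_Z$ by $s\in[0,1]$. All the lifts involved are continuous in $s$, by Lemma \ref{lem:families} and \eqref{eq:vy}. So the differences are constant in $s$. For $s=0$, all operators act trivially on the spaces $X$, $Y$ and $Z$, and the differences are those for $\tau_g$, $\tau_h$ and $\tau_k$. This defines $\mathsf a$ and $\mathsf b$. They are invariant because all our constructions are equivariant.

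For measurability, choose Borel orthonormal bases of the spaces $V^g$ and $\bb_{g,h}$. The spaces $H_g$ form a Borel field, generated by the sections $W(f^g)\Omega$ for $f\in C_c^\infty(\R,V)$. On a given local algebra, the state defined by $\Omega\in H_g$ is Borel in $g$, since its values on Weyl operators are. Its representative in the natural cone depends continuously on the state \cite{Haa}. So the unitaries of Proposition \ref{prop:u} are Borel in $g$. The same then holds for the amplimorphisms, their fields, and the families \eqref{eq:vy}.

Each of $\mathbf t$, $\ba$ and $\br$ is the unique continuous family satisfying the normalization and countably many intertwining relations with Borel coefficients. As a function of the group variables, it therefore has a Borel graph in a Polish space, and is Borel. The claim follows, because $\mathsf m$ is continuous.
\end{proof}

\subsection{Identifying the crossed balanced structure}
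We write $\delta$ for the coboundary of inhomogeneous cochains on $G$. We need the following fact: on a compact metrizable group, every real Borel cocycle of positive degree is the coboundary of a Borel cochain. This is \cite[Thm.~A]{AuM}, together with the agreement of Borel and measurable cohomology \cite{Moo}. In degree one, it says that Borel homomorphisms to $\R$ vanish.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We modify $(\Phi,\mathbf t)$ by scalars, so that the structure transported from $\Rep^G(\A)$ becomes exactly that of $\Wc(V,G)$. This also proves that $\Wc(V,G)$ satisfies all the coherence axioms.

\emph{The associator.} Evaluate the lifted pentagon on $\tau_g,\tau_h,\tau_k,\tau_l$. By Lemma \ref{lem:borel}, it reads
\[
\mathsf p(g,h,k,l)=\mathsf a(h,k,l)-\mathsf a(gh,k,l)+\mathsf a(g,hk,l)-\mathsf a(g,h,kl)+\mathsf a(g,h,k).
\]
So $\mathsf p=\delta\mathsf a$, and $\delta\mathsf p=0$. Integrating the latter identity over its last variable gives $\delta\phi=\mathsf p$. Hence $\mathsf a-\phi$ is a real Borel cocycle, and it equals $\delta\mu$ for a Borel function $\mu:G^2\to\R$. Replace $\tilde{\mathbf t}_{X,Y}$ by $\tilde{\mathbf t}_{X,Y}+\mu(g,h)$. This subtracts $\delta\mu$ from $\mathsf a$, so the lifted associator becomes $\tilde\ba+\phi$.

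\emph{The action.} For $k\in G$, let a superscript $k$ on a cochain denote conjugation of its arguments by $k$. Since $\delta\mu$ is invariant, $\mu-\mu^k$ is a cocycle. So $\mu-\mu^k=\delta\nu_k$ for a unique Borel function $\nu_k:G\to\R$. Uniqueness gives $\nu_{kl}=\nu_l+(\nu_k)^l$. For $X$ of degree $g$, let
\[
\Phi_k(X):\Phi(T_kX)\to\gamma_k\Phi(X)
\]
be the scalar $e^{i\nu_k(g)}$, lifted with argument $\nu_k(g)$. The equation $\mu-\mu^k=\delta\nu_k$ says that $\Phi_k$ is monoidal for the new tensorator. The equation for $\nu_{kl}$ says that the $\Phi_k$ are compatible with composition. Both statements hold for lifts.

\emph{The crossed braiding.} With these data, the transported lifted braiding is $\tilde\br+\mathsf b'$, where
\[
\mathsf b'(g,h)=\mathsf b(g,h)+\mu(g,h)-\mu({}^gh,g)-\nu_g(h).
\]
For fixed $g$, this is a Borel function of $h$. By Proposition \ref{prop:lifted}, the transported braiding satisfies the hexagon that defines $\mathsf x$, as an identity between lifts. That is,
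\begin{equation}\label{eq:realhex}
\mathsf b'(g,h)+\mathsf b'(g,k)-\mathsf b'(g,hk)=\mathsf x(g,h,k)+\phi(g,h,k)-\phi({}^gh,g,k)+\phi({}^gh,{}^gk,g).
\end{equation}
The right-hand side is bounded. The function $\mathsf b'(g,-)$ is bounded on a set $S$ of measure greater than $1/2$, and $S\cdot S=G$. By \eqref{eq:realhex}, it is therefore bounded on $G$. Integrating \eqref{eq:realhex} over $k$ gives $\mathsf b'=\psi$.

\emph{The crossed balance.} By (F1), (F2) and \eqref{eq:L0}, the crossed balance $\rho_X\to\gamma_g\rho_X=\rho_X$ is the function \eqref{eq:balance} of the spectral variable. It remains to see that $\nu_g(g)=0$. Let $C$ be the closed subgroup generated by $g$. It is abelian, so $\mu-\mu^g$ vanishes on $C\times C$. Hence $\nu_g|_C$ is a Borel homomorphism from a compact group to $\R$, and it is zero.
\end{proof}

\section{Fixed-points nets and the case of rank one}

\subsection{The balanced tensor category of representations of $\Heis_V^G$}

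\begin{proof}[Proof of Theorem \ref{thm:B}]
For a finite group acting faithfully on a conformal net $\A$, there is an equivalence of balanced $\mathrm W^*$-tensor categories $\Rep(\A^G)\cong(\Rep^G(\A))^G$ \cite[Thm.~4.19]{MSfix}. We combine it with Theorem \ref{thm:A}.
\end{proof}

In this case the integrals \eqref{eq:phi} and \eqref{eq:psi} are finite sums. We have $T_k\tau_{g,p}=\tau_{kgk^{-1},kp}$ and $T_kT_l=T_{kl}$. The irreducible representations of $\Heis_V^G$ are therefore indexed by the $G$-orbits of triples $(g,p,\varrho)$, where $p\in V^g$ and $\varrho$ is an irreducible representation of the stabilizer of $(g,p)$. The balance of such a representation is $e^{-2\pi i\mathsf w_g}e^{-i|p|^2/2}\varrho(g)$.

\subsection{The crossed balance in rank one}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $V=\R$ and $G=\{1,s\}$. Put $\tau:=\tau_s$, and let $X=L^2(\R)$ be the regular object of degree $1$. The space $D(X)$ is spanned by the vectors $Q(z)$ and $T(q)$. Let $E(q)\in D(\tau)$ be the vector of charge $q$, so that $\Delta v=E(-2v)$. Subscripts indicate positions in a product. The only nonzero space $\bb_{g,h}$ is $\bb_{s,s}$. We identify $\tau\odot\tau$ with $L^2(\R)$ through
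\[
Q(z)=E_1(2z)-E_2(2z),\qquad T(q)=E_1(q/2)+E_2(q/2).
\]
We use the rescaled spectral variable $x=p/\sqrt2$. By Remark \ref{rk:choices}, we may take the vacuum of $\tau\odot\tau$ to be $\pi^{-1/4}e^{-x^2/2}$. We may also choose the maps $R_{g,h}$ so that $j$ is given by
\[
\begin{array}{lll}
X\odot X: & T_1(q)\mapsto T_1(q)-Q_2(q/4), & T_2(q)\mapsto T_2(q)+Q_1(q/4),\\
X\odot\tau: & T_1(q)\mapsto T_1(q)-Q_1(q/4)-E_2(q), & E(q)\mapsto Q_1(q/2)+E_2(q),\\
\tau\odot X: & T_2(q)\mapsto T_2(q)+Q_2(q/4)-E_1(q), & E(q)\mapsto E_1(q)-Q_2(q/2).
\end{array}
\]
Substituting in \eqref{eq:linear} gives the table below. It lists the basis vectors that are moved, with $T=T(1)$ and $Q=Q(1)$, together with the resulting operator. Symbols without a subscript refer to $\Gamma(\bb_{s,s})$.
\[
\begin{array}{l|l|l}
\ba_{X,X,X},\ \ba_{X,X,\tau},\ \ba_{\tau,X,X} & \text{none} & 1\\
\ba_{X,\tau,X} & T_1\mapsto T_1-\frac12Q_3,\quad T_3\mapsto T_3-\frac12Q_1 & e^{-ix_1x_3}\\
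\ba_{\tau,X,\tau} & T\mapsto T-\frac12Q_2,\quad T_2\mapsto T_2-\frac12Q & e^{-ix_2x}\\
\ba_{X,\tau,\tau} & Q\mapsto Q+Q_1,\quad T_1\mapsto T_1-T & f\mapsto f(x_1,x+x_1)\\
\ba_{\tau,\tau,X} & Q\mapsto Q-Q_3,\quad T_3\mapsto T_3+T & f\mapsto f(x-x_3,x_3)\\
\ba_{\tau,\tau,\tau} & Q\mapsto-2T,\quad T\mapsto\frac12Q & \mathcal F\\
\br_{X,X} & T_1\mapsto T_1-\frac12Q_2,\quad T_2\mapsto T_2-\frac12Q_1 & e^{-ix_1x_2}\\
\br_{X,\tau},\ \br_{\tau,X} & T_m\mapsto T_m+\frac12Q_m & e^{ix_m^2/2}\\
\br_{\tau,\tau} & T\mapsto T-\frac12Q & e^{i\vartheta}M
\end{array}
\]
Here $m$ is the position of $X$, the operator $\mathcal F$ has kernel $(2\pi)^{-1/2}e^{ixy}$, and $M$ is multiplication by $e^{-ix^2/2}$. Since $\langle\Omega,M^t\Omega\rangle=(1+it/2)^{-1/2}$, the normalizing constant is $\vartheta=\frac12\arctan\frac12$. The operator $\Gamma(s)$ on $\tau\odot\tau$ is $f(x)\mapsto f(-x)$. Apart from the constant in the last row, these are the structure maps of \cite[Thm.~5.6]{MS}.

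We now compute the phases. Every structure map with an entry $\tau_1$ is an identity. So $\mathsf p$ and $\mathsf x$ vanish when one of their arguments is $1$.

Consider $\mathsf p(s,s,s,s)$. Its first term is the argument of a product of two linear changes of variables. This product has positive vacuum expectation throughout the scaling that defines the two lifts, so its argument is $0$. In the second term, the two outer factors are Fourier transforms and fix the vacuum. The middle factor has argument $0$, because $\langle\Omega,e^{-itxy}\Omega\rangle>0$ for all $t$. Hence $\mathsf p=0$ and $\phi=0$.

Next consider $\mathsf x(s,s,s)$. Its first term is the argument of $\tilde\br_{\tau,\tau\odot\tau}$, as the other factors fix the vacuum. This argument is $\vartheta$. For the second term, let $\tilde M$ be the lift of $M$ obtained along the path $M^t$, so that $\tilde\br_{\tau,\tau}=\tilde M+\vartheta$. A Gaussian integral gives
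\[
\langle\Omega,M^t\mathcal FM^t\Omega\rangle=\sqrt2\,\big(2-t^2+2it\big)^{-1/2}.
\]
Following this from $t=0$ to $t=1$, we get $\arg(\tilde M\mathcal F\tilde M)=-\frac12\arctan2$. Since $\arctan2+\arctan\frac12=\frac\pi2$, we find
\[
\mathsf x(s,s,s)=\vartheta-\big(2\vartheta-\tfrac12\arctan2\big)=\tfrac\pi4-2\vartheta .
\]
So $\psi(s,s)=\frac\pi8-\vartheta$, and the other values of $\psi$ vanish. The crossed braiding on $\tau\odot\tau$ is therefore $e^{\pi i/8}e^{-ix^2/2}$, exactly as in \cite[Thm.~5.6]{MS}.

By \eqref{eq:balance}, the crossed balance is $e^{-ix^2}$ in degree $1$, and $e^{-2\pi i/16}=e^{-\pi i/8}$ on $\tau$. Together with Theorem \ref{thm:A}, this is \cite[Conj.~5.8]{MS}. Theorem \ref{thm:B} then gives \cite[Conj.~6.2]{MS}.
\end{proof}

\end{document}
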